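\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{{\underline{s}}}
\newcommand{\zero}{{\underline{0}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\oo}{\mathbf{o}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Topological Classification of Devaney's Exponential Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\lambda>1/e$, the points whose orbits under $z\mapsto\lambda e^z$
stay in the strip $0\le\im z\le\pi$ form, after compactification, an
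indecomposable continuum. We answer two questions of Devaney by giving an
explicit model of this continuum and showing that its homeomorphism type
does not depend on $\lambda$. More generally, any two of these maps are
topologically conjugate on the set of points whose orbits stay in a given
strip $|\im z|\le N\pi$.
\end{abstract}

\maketitle

\section{Introduction}

In 1981, Misiurewicz \cite{Mi} confirmed Fatou's conjecture that the Julia
set of $e^z$ is the whole plane. The same is true of all the maps
\[ E_\lambda(z):=\lambda e^z,\qquad \lambda>1/e. \]
Their study leads to an elementary question: which points remain in the
strip $0\le\im z\le\pi$ forever? The real axis does, as do the line
$\R+\pi i$ and its iterated preimages within the strip. Devaney \cite{D1}
discovered that the full answer is far more intricate. When these curves
are joined end to end by points at infinity, the set becomes an
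indecomposable continuum $C^\lambda$, reminiscent of Knaster's
buckethandle.

By a theorem of Douady and Goldberg \cite{DG}, no two of the maps
$E_\lambda$ are topologically conjugate. Devaney asked whether the continua
$C^\lambda$ are likewise topologically distinct, expecting that they are,
and he asked for a topological model of them; see \cite{D2,D3}. To our
knowledge, both questions have remained open.

\begin{thm}\label{thm:main}
The continua $C^\lambda$, $\lambda>1/e$, are all homeomorphic. More
precisely, each is homeomorphic to the inverse limit of the piecewise
linear tree map $M:Y\to Y$ defined in Section \ref{sec:prelim}.
\end{thm}

The homeomorphisms respect the dynamics, and they extend to wider strips.
For integers $N\ge1$, set
\[ \Lambda_N^\lambda:=\{z\in\C:|\im E_\lambda^n(z)|\le N\pi
   \text{ for all }n\ge0\},\qquad
   \Lambda^\lambda:=\bigcup_N\Lambda^\lambda_N. \]

\begin{thm}\label{thm:conj}
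For any $\lambda,\mu>1/e$, there is a bijection
$h:\Lambda^\lambda\to\Lambda^\mu$ with $h\circ E_\lambda=E_\mu\circ h$
which restricts to a homeomorphism $\Lambda_N^\lambda\to\Lambda_N^\mu$ for
every $N$. Both $h$ and $h^{-1}$ preserve each strip
$j\pi\le\im z\le(j+1)\pi$, $j\in\Z$.
\end{thm}

Thus the obstruction of Douady and Goldberg cannot be seen in any one of
the sets $\Lambda_N^\lambda$, although their union is dense in the plane.

As in the classification of escaping exponential maps by
F\"orster, Rempe and Schleicher \cite{FRS},
we describe a set by an \emph{address} and a \emph{potential},
using a map to a model space that is continuous on each member of an
exhaustion by closed sets. Their potentials range over a half-line, which
suits escaping orbits. The orbits considered here may return close to the
singular value infinitely often, so we let the potential range over a tree,
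with one branch for each point of the singular orbit. The main new
observation is that the folds created by the singular value fall back, with
great precision, onto the branch points of this tree. Hence no parameter
survives in the model.

In \cite{FRS}, such an exhaustion is used, through a theorem of
Sierpi\'nski type, to identify path-connected components. We apply their results to
glue the homeomorphisms belonging to different addresses, and in one step of the proof that
the oscillating points of $\Lambda^\lambda$ are organized in curves (Theorem
\ref{thm:paths}). Infinitely many arcs in $C^\lambda$ meet at the fixed
point, so $C^\lambda$ is not homeomorphic to Knaster's continuum (Theorem
\ref{thm:star}).

\smallskip
\noindent\textsc{Historical remarks.}
Devaney and Moreno Rocha \cite{DM} studied a family of semilinear analogs of
$C^\lambda$. Devaney and Jarque \cite{DJ} found further indecomposable
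continua for $E_\lambda$, consisting of points with a prescribed itinerary.
For bounded itineraries, Theorem \ref{thm:conj} shows that these too are
independent of $\lambda$. Rempe \cite{R2} obtained such continua whenever
the singular value is accessible from the escaping set, and Pawelec and
Zdunik \cite{PZ} studied the Hausdorff dimension of continua of this kind.

The description of escaping points by address and potential is due to
Schleicher and Zimmer \cite{SZ}. Rempe \cite{R1} showed that any two
exponential maps are conjugate on suitable sets of points whose orbits stay
far to the right. The shadowing argument in Theorem \ref{thm:model} is of a
standard kind; compare \cite{R1,R3} and \cite{IS}.

\section{Preliminaries}\label{sec:prelim}

We fix $\lambda>1/e$ and drop it from the notation unless two parameters
are being compared. Set $a_k:=E^k(0)$ and $P:=\{a_k:k\ge0\}$. The sequence
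$(a_k)$ increases to infinity, and $a_{k+1}=\lambda e^{a_k}$ implies
\begin{equation}\label{eq:growth}
  2^k a_{k-1}/a_k\to0 .
\end{equation}

For $j\in\Z$, let $S_j:=\{j\pi\le\im z\le(j+1)\pi\}$. Let $H_j$ be the
closure in $\Ch$ of the upper half-plane if $j$ is even, and of the lower
half-plane if $j$ is odd. Then $E:S_j\to H_j\setminus\{0,\infty\}$ is a
homeomorphism. Its inverse $L_j$ extends continuously to $H_j$ by
$L_j(0):=L_j(\infty):=\infty$.

An \emph{address} is a \emph{bounded} sequence $\s=s_0s_1\dots$ of integers
with $S_{s_{n+1}}\subset H_{s_n}$ for all $n$. We set
\begin{align*}
 X_\s&:=\{z\in\C:E^n(z)\in S_{s_n}\text{ for all }n\},\\
 C_\s&:=\{(z_n)_{n\ge0}: z_{n+1}\in H_{s_n}\text{ and }
          z_n=L_{s_n}(z_{n+1})\text{ for all }n\}.
\end{align*}
The set $\Lambda_N$ is the union of those $X_\s$ for which $-N\le s_n<N$
for all $n$. With the product topology, $C_\s$ is a continuum. Identifying
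a point with its orbit, we regard $X_\s$ as the open subset
$\{z_0\ne\infty\}$ of $C_\s$. Every other point of $C_\s$ has one of the
forms
\[ (\infty,\infty,\dots)\qquad\text{or}\qquad
   (\infty,\dots,\infty,0,a_1,a_2,\dots). \]

\begin{remark}
Devaney's continuum is $C^\lambda=C_\zero$, where $\zero=000\dots$. The
points of the second form are the backward orbit of $0$ which he adjoins to
$X_\zero$. One of them joins the left ends of $\R$ and $\R+\pi i$, and its
preimages join the subsequent curves. The point $(\infty,\infty,\dots)$ is
the right end of $\R$.
\end{remark}

We now define the model. The tree $Y$ consists of a \emph{spine}
$[-2,\infty]$ and of \emph{teeth}
\[ T_k:=\{k\}\times[k-2,\infty],\qquad k\ge0, \]
where the base $(k,k-2)$ of $T_k$ is identified with the point $k$ of the
spine. The teeth shrink to the point $\infty$ of the spine as $k\to\infty$,
so $Y$ is compact. The tips $(k,\infty)$ and the point $\infty$ are called
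the \emph{ends} of $Y$. We write $o:=-2$.

Define $M:Y\to Y$ by
\[ M(k,t):=(k-1,t)\ \ (k\ge1),\qquad M(0,t):=t,\qquad
   M([-2,0]):=\{o\},\qquad M(\infty):=\infty, \]
and by letting each spine interval $[k,k+1]$, $k\ge0$, run at constant speed
through the arc from $M(k)$ to $M(k+1)$. This arc has length $3$. For
$k\ge1$, the three thirds of $[k,k+1]$ are mapped as follows:
\begin{equation}\label{eq:thirds}
 (k-1,k-2)\ \xrightarrow{\ \text{down }T_{k-1}\ }\ k-1\
 \xrightarrow{\ \text{spine}\ }\ k\
 \xrightarrow{\ \text{up }T_k\ }\ (k,k-1).
\end{equation}
The interval $[0,1]$ runs along the spine from $-2$ to $0$ and then up to
$(0,-1)$. The map $M$ is continuous.

Let $\rho:Y\to Y$ collapse each $T_k$ with $k\ge1$ to its base and fix all
other points. The model for $L_j$ is
\[ M_j:=M\quad\text{if }j\in\{-1,0\},\qquad
   M_j:=M\circ\rho\quad\text{otherwise}, \]
and the model for $C_\s$ is
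\[ \Y_\s:=\{(y_n)_{n\ge0}:y_n=M_{s_n}(y_{n+1})\text{ for all }n\}. \]
It contains the point $\oo:=(o,o,\dots)$.

We shall use three known results. The first two are the topological
principle of \cite{FRS} and its consequence for escaping sets.

\begin{prop}[{\cite[Proposition 4.1]{FRS}}]\label{prop:sierpinski}
Let $(A_N)$ be an increasing sequence of nonempty closed sets with union
$[0,1]$. If each component of $A_N$ is a component of $A_{N+1}$, for all
$N$, then every $A_N$ equals $[0,1]$.
\end{prop}

\begin{prop}[{\cite[Corollary 4.3]{FRS}}]\label{prop:realray}
The real axis, being the dynamic ray through the singular value, is a
path-connected component of the escaping set $\{z:E^n(z)\to\infty\}$.
\end{prop}

\begin{prop}[{\cite[Theorem 2.25]{McM}}]\label{prop:schwarz}
For every $R>0$ there is $\theta<1$ with the following property. If
$\Omega'\subset\Omega$ are hyperbolic domains, then the inclusion contracts
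the hyperbolic metrics by a factor at most $\theta$ at every point of
$\Omega'$ within $\Omega$-distance $R$ of $\Omega\setminus\Omega'$.
\end{prop}

\section{Classification of Orbits in a Strip}

We begin by assigning a potential $\tau(z)\in Y$ to every point of the
sphere.

\begin{prop}\label{prop:potential}
There are a metric $d:Y\times Y\to[0,\infty]$, a continuous surjection
$\tau:\Ch\to Y$ and finite constants $c$ and $c_j$ $(j\in\Z)$, all depending
on $\lambda$, with the following properties.
\begin{enumerate}
\item[(a)] Each end has infinite distance from all other points. Away from
 the ends, $d$ is finite and continuous. For $r<\infty$, the set
 $\{d\le r\}$ is closed in $Y\times Y$.
\item[(b)] Every $M_j$ is $\frac12$-Lipschitz.
\item[(c)] $\tau(\bar z)=\tau(z)$, $\tau^{-1}(\infty)=\{\infty\}$ and
 $\tau^{-1}((k,\infty))=\{a_k\}$.
\item[(d)] $\bigl|\log^+|z|-\log^+|w|\bigr|\le d(\tau(z),\tau(w))+c$ for
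 all $z,w\in\C$.
\item[(e)] $d\bigl(\tau(L_j(z)),M_j(\tau(z))\bigr)\le c_j$ for all
 $z\in H_j$.
\end{enumerate}
\end{prop}

\begin{proof}
The idea is that the spine records $\log|z|$, while $T_k$ records how close
$z$ is to $a_k$. A point at distance $a_k/2$ from $a_k$ is pulled back in
$k$ steps to distance about $1/(a_1\cdots a_{k-1})$ from $0$. One more step
gives a point of modulus about $\log(a_1\cdots a_{k-1})\sim a_{k-2}$. This
holds for every $\lambda$, and it is the reason for the relation
$M^{k+1}(k)=k-2$ in the model.

\smallskip
\noindent\emph{Step 1: a metric tree.}
Choose an increasing sequence $(\alpha_k)_{k\ge-2}$ with
$\alpha_k=\log a_k$ for large $k$, such that the differences
$\ell_k:=\alpha_{k+1}-\alpha_k$ satisfy
\begin{equation}\label{eq:lengths}
 \ell_k\ge2^{k+3}\ell_{k-1}\qquad(k\ge-1).
\end{equation}
For large $k$ we have $\ell_k=a_k-a_{k-1}$, so \eqref{eq:lengths} follows
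from \eqref{eq:growth}. The remaining $\ell_k$ can be chosen in decreasing
order of $k$.

Let $Y'$ be the tree with spine $[\alpha_{-2},\infty]$ and with teeth
$T_k':=\{k\}\times[\alpha_{k-2},\infty]$ attached at $\alpha_k$, compactified
in the same way as $Y$. Let $d$ be the path metric with length element $dt$
on the spine and $2^{k+1}dt$ on $T'_k$. It satisfies (a). We work in $Y'$
and identify it with $Y$ in Step 4.

\smallskip
\noindent\emph{Step 2: the potential.}
Choose pairwise disjoint closed disks $B_k=\{|z-a_k|\le r_k\}$, with
$r_k=a_k/2$ for large $k$. Choose a continuous surjection
$\nu:[0,\infty]\to[\alpha_{-2},\infty]$ with $\nu(r)=\alpha_k$ whenever
$|r-a_k|\le r_k$. For large $k$, we let $\nu$ be an affine function of
$\log r$ between consecutive such intervals. Then $\nu(r)=\log^+r+O(1)$.
Define
\[ \tau(z):=\begin{cases}(k,u_k(z))&z\in B_k,\\
                         \nu(|z|)&\text{otherwise,}\end{cases}
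   \qquad
   u_k(z):=\log\Bigl(e^{\alpha_{k-2}}+\log\frac{r_k}{|z-a_k|}\Bigr). \]
This is a continuous surjection satisfying (c). The retraction onto the
spine is $1$-Lipschitz and sends $\tau(z)$ to $\nu(|z|)$, which gives (d).

Let $V:=\{z\in\C:\dist(z,P)\ge1/3\}$. For large $k$, the local Lipschitz
constant of $\tau$ on $V\cap B_k$ is at most $3\cdot2^{k+1}/a_{k-2}$.
Outside the disks it is $O(1/|z|)$ as $z\to\infty$. Hence
\begin{equation}\label{eq:lip}
 \text{the local Lipschitz constant of $\tau$ tends to $0$ as
 $z\to\infty$ in $V$.}
\end{equation}
In particular, large points of $V$ at bounded distance from each other have
potentials at bounded distance, since they can be joined in $V$ by a path of
bounded length.

\smallskip
\noindent\emph{Step 3: a map of $Y'$.}
Define $M'$ on the teeth and at $\infty$ by the same formulas as $M$, and
let $M'=\alpha_{-2}$ on $[\alpha_{-2},\alpha_0]$. On the teeth, $M'$ halves
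lengths. Each interval $[\alpha_k,\alpha_{k+1}]$, $k\ge0$, is to be mapped
homeomorphically onto the arc between the images of its endpoints. This arc
has length $2^k\ell_{k-3}+\ell_{k-1}+2^{k+1}\ell_{k-2}$ for $k\ge1$, and
$3\ell_{-2}+\ell_{-1}$ for $k=0$. By \eqref{eq:lengths}, the length is at
most $\ell_k/2$. So the parametrization at constant speed is
$\frac12$-Lipschitz, and we use it on finitely many initial intervals.

Now let $k$ be large. Identify the open arc joining the tips of $T_k'$ and
$T_{k+1}'$ isometrically with $\R$, oriented towards the latter. For
$x\in[a_k,a_{k+1}]$, let $x^*$ be the nearest point of
$[a_k+1,a_{k+1}-1]$, and put $g(x):=\tau(x^*)$. Then $g$ is non-decreasing,
with Lipschitz constant $o(1)$ by \eqref{eq:lip}. Moreover,
\[ u_k(a_k\pm1)=\log\bigl(a_{k-2}+\log(a_k/2)\bigr)
   =\alpha_{k-1}+O(a_{k-2}/a_{k-1}). \]
By \eqref{eq:growth}, the points $g(a_k)$ and $g(a_{k+1})$ are therefore
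within distance $o(1)$ of
\[ (k,\alpha_{k-1})=M'(\alpha_{k+1})\qquad\text{and}\qquad
   (k+1,\alpha_k)=M'(\alpha_{k+2}), \]
respectively. The distance between these two points tends to infinity.

Add $(x-a_k)/(a_{k+1}-a_k)$ to $g$, and then apply the affine map of $\R$
which makes both endpoint values exact. The result is a strictly increasing
function $\tilde g=g+O(1)$, with Lipschitz constant $o(1)$. We define $M'$
on $[\alpha_{k+1},\alpha_{k+2}]$ by $M'(x+\log\lambda):=\tilde g(x)$. Then
$M'$ is $\frac12$-Lipschitz on all of $Y'$. By \eqref{eq:lip},
\begin{equation}\label{eq:spine}
 d\bigl(M'(x+\log\lambda),\tau(x+i)\bigr)=O(1)\qquad(x\to+\infty).
\end{equation}

\smallskip
\noindent\emph{Step 4: $M'$ is conjugate to $M$.}
Any increasing homeomorphism $\varphi:[-2,\infty]\to[\alpha_{-2},\infty]$
with $\varphi(k)=\alpha_k$ induces a homeomorphism $\Phi:Y\to Y'$, given by
$t\mapsto\varphi(t)$ and $(k,t)\mapsto(k,\varphi(t))$. The relation
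$\Phi\circ M=M'\circ\Phi$ holds automatically on the teeth, on $[-2,0]$ and
at $\infty$.

Let $\varphi$ be affine on $[-2,-1]$ and on $[-1,0]$, and suppose that it has
been defined on $[-2,k]$, where $k\ge0$. This determines $\Phi$ on the arc
$M([k,k+1])$; see \eqref{eq:thirds}. So we can set
\[ \varphi:=\bigl(M'|_{[\alpha_k,\alpha_{k+1}]}\bigr)^{-1}\circ\Phi\circ M
   \qquad\text{on }[k,k+1]. \]
By induction we obtain a conjugacy. For the rest of this proof, we use it to
identify $(Y,M)$ with $(Y',M')$, keeping the coordinates of $Y'$. As $\rho$
is $1$-Lipschitz, (b) follows.

\smallskip
\noindent\emph{Step 5: proof of (e).}
Fix $j$ and write $w=L_j(z)$. Then $\re w=\log|z|-\log\lambda$, and $\im w$
is bounded. Let $\Delta(z)$ be the distance in (e). It vanishes at $0$ and
$\infty$, and on $P$ if $j\in\{-1,0\}$. At all other points of $H_j$ it is
finite and continuous. So it suffices to treat the following three cases.

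First, as $z\to0$, both $\tau(w)$ and $M_j(\tau(z))$ are points of the spine
of the form $\log\log(1/|z|)+O(1)$.

Second, let $j\in\{-1,0\}$ and $z\in B_k\setminus\{a_k\}$ with $k\ge1$. Put
$\delta:=|z-a_k|/a_k$. For large $k$, the point
$w=a_{k-1}+\operatorname{Log}(z/a_k)$ lies in $B_{k-1}$, and $|w-a_{k-1}|$
is comparable to $\delta$. Hence
\[ e^{u_k(z)}=a_{k-2}+\log\tfrac1\delta+O(1),\qquad
   e^{u_{k-1}(w)}=a_{k-3}+a_{k-2}+\log\tfrac1\delta+O(1). \]
Thus $\Delta(z)=2^k|u_{k-1}(w)-u_k(z)|=O(2^ka_{k-3}/a_{k-2})$, which is
bounded by \eqref{eq:growth}. For each of the finitely many other $k$, both
$e^{u_k(z)}$ and $e^{u_{k-1}(w)}$ equal $\log(1/\delta)+O(1)$ as $z\to a_k$.
So $\Delta(z)\to0$ as $z\to a_k$.

Third, let $z$ be large and not covered by the second case. Then
$M_j(\tau(z))=M(\nu(|z|))$. By (b) and \eqref{eq:spine}, this point is at
bounded distance from $\tau(\re w+i)$. Also $w\in V$, because
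$|w-a_{k-1}|<1/3$ would imply $j\in\{-1,0\}$ and
$|z/a_k-1|<e^{1/3}-1<1/2$. By \eqref{eq:lip}, $\tau(w)$ is at bounded
distance from $\tau(\re w+i)$ as well.
\end{proof}

By (a) and compactness, if two sequences in $Y$ stay at bounded distance and
one converges to an end, then so does the other. By (c), $\tau(z_n)$
converges to an end exactly when $z_n$ converges to the corresponding point
of $P\cup\{\infty\}$.

\begin{lem}\label{lem:expansive}
If $(z_n),(w_n)\in C_\s$ and $\sup_n d(\tau(z_n),\tau(w_n))<\infty$, then
$z_n=w_n$ for all $n$.
\end{lem}

\begin{proof}
Equality at one time implies equality at all earlier times. If one of
$z_n,w_n$ belongs to $P\cup\{\infty\}$, then $z_n=w_n$ by (a) and (c). After
a shift, we may therefore assume that both sequences are orbits in
$\Omega:=\C\setminus P$.

Suppose first that $\re z_n\to+\infty$. By (d), the difference
$\re z_n-\re w_n=\log|z_{n+1}/w_{n+1}|$ is bounded, and hence so is
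$|z_n-w_n|$. For large $n$, we have $|L_{s_n}'|\le1/2$ on the segment
$[z_{n+1},w_{n+1}]$. Thus $|z_{n+1}-w_{n+1}|\ge2|z_n-w_n|$, and the orbits
coincide. From now on, suppose that $\re z_n\not\to+\infty$.

\begin{claim}
There are $R,\varepsilon>0$ such that $z_n$ and $w_n$ both belong to
$W:=\{z:\re z\le R,\ \dist(z,P)\ge\varepsilon\}$ for infinitely many $n$.
\end{claim}

Suppose that $(z_n)$ visits no such set infinitely often. Then it accumulates
at some $a_k$, and we take $k$ minimal. If $k=0$, the preceding orbit points
have real parts tending to $-\infty$. If $k>0$, they accumulate at a preimage
of $a_k$, which lies outside $P$ by minimality. Both alternatives contradict
our assumption.

So $(z_n)$ visits some such set infinitely often. At these times $|z_{n+1}|$
is bounded. By (d), so is $|w_{n+1}|$, and hence $\re w_n$ is bounded above.
If a subsequence of these $w_n$ converged to a point of $P$, then so would
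the corresponding $z_n$. The Claim follows by enlarging $W$.

At the times given by the Claim, $|z_n|$ and $|w_n|$ are comparable by (d).
Both points can be joined, in $H_{s_{n-1}}\cap\Omega$, to the point
$\pm2\pi i\lceil|z_n|\rceil$ by paths of bounded hyperbolic length in
$\Omega$. For bounded $|z_n|$, this follows from compactness. For large
$|z_n|$, follow a circle around $0$ to the imaginary axis, and then the axis.
Along this path, the hyperbolic density is at most
$2/\dist(z,P)\le4/|z|$.

For $n\ge1$, let $\delta_n$ be the infimum of the hyperbolic lengths of paths
from $z_n$ to $w_n$ in $H_{s_{n-1}}\cap\Omega$. The map $E$ is a covering of
$\Omega$ by the subdomain $\Omega':=E^{-1}(\Omega)$. Applying $L_{s_n}$ to
paths, we obtain $\delta_n\le\delta_{n+1}$. As $(\delta_n)$ has a bounded
subsequence, it is bounded.

The nonzero multiples of $2\pi i$ belong to $\Omega\setminus\Omega'$. So, at
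the times given by the Claim, the pullbacks of nearly shortest paths stay
within bounded distance of $\Omega\setminus\Omega'$. Proposition
\ref{prop:schwarz} gives $\theta<1$ with $\delta_n\le\theta\delta_{n+1}$
infinitely often. Hence all $\delta_n$ vanish.
\end{proof}

\begin{thm}\label{thm:model}
Let $\s$ be an address. For every $(z_n)\in C_\s$, there is a unique
$(y_n)\in\Y_\s$ with $\sup_n d(\tau(z_n),y_n)<\infty$. The resulting map
$\Theta_\s:C_\s\to\Y_\s$ is a homeomorphism, and
\begin{equation}\label{eq:shadow}
 d(\tau(z_n),y_n)\le2\max_m c_{s_m}\qquad\text{for all }n.
\end{equation}
\end{thm}

\begin{proof}
Let $b:=\max_m c_{s_m}$ and
$\mathcal R:=\{(z,y)\in\Ch\times Y:d(\tau(z),y)\le2b\}$. This set is compact
by (a). If $(z,y)\in\mathcal R$ and $z\in H_{s_n}$, then
$(L_{s_n}(z),M_{s_n}(y))\in\mathcal R$ by (b) and (e). Consider the compact
set
\[ \mathcal G:=\{((z_n),(y_n))\in C_\s\times\Y_\s:
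   (z_n,y_n)\in\mathcal R\text{ for all }n\}. \]

Given $(z_n)\in C_\s$, start with $y_m:=\tau(z_m)$ and define
$y_{m-1},\dots,y_0$ by applying the maps $M_{s_n}$. A diagonal limit as
$m\to\infty$ shows that $\mathcal G$ projects onto $C_\s$. Conversely, given
$(y_n)\in\Y_\s$, there is $z_m\in H_{s_{m-1}}$ with $\tau(z_m)=y_m$, since
$\tau$ is surjective and symmetric. The same argument shows that $\mathcal G$
projects onto $\Y_\s$.

Two elements of $\Y_\s$ at bounded distance coincide, by (b). Together with
Lemma \ref{lem:expansive}, this shows that both projections of $\mathcal G$
are injective. So they are homeomorphisms.
\end{proof}

\begin{remark}
The case $\s=\zero$ proves Theorem \ref{thm:main}. In general, we see that
the topology of $C_\s$ is determined by the set of $n$ for which
$s_n\in\{-1,0\}$.
\end{remark}

By uniqueness, the maps $\Theta_\s$ commute with the shift. We also note the
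following facts about corresponding sequences:
\begin{equation}\label{eq:dictionary}
\begin{gathered}
 z_0=\infty\iff y_0=\infty,\qquad z_0=a_k\iff y_0=(k,\infty),\\
 z_n\to\infty\iff y_n\to\infty,\qquad
 (z_n)\text{ is bounded}\iff(y_n)=\oo.
\end{gathered}
\end{equation}
Only the last one needs comment. A bounded orbit cannot accumulate on the
escaping orbit $P$, so its potentials stay at bounded distance from $o$.
Conversely, if they do, then no subsequence of $(z_n)$ tends to $\infty$.

\begin{proof}[Proof of Theorem \ref{thm:conj}]
By \eqref{eq:dictionary}, the map
$h_\s:=(\Theta_\s^\mu)^{-1}\circ\Theta_\s^\lambda$ restricts to a
homeomorphism $X_\s^\lambda\to X_\s^\mu$, and both it and its inverse
preserve escaping points. Furthermore, $h_\zero(0)=0$ and
$h_\zero(\lambda)=\mu$. By Proposition \ref{prop:realray}, $h_\zero$ maps
$\R$ onto $\R$, and it therefore preserves the sign of real numbers. The only
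other address of a real point is the constant address $-1$. By the symmetry
of $\tau$, it gives the same map on $\R$.

Suppose that $z$ has two addresses $\s$ and $\s'$, which first differ in
position $n$. Then $x:=E_\lambda^{n+1}(z)$ is real and nonzero. Both shifted
addresses send $x$ to the same real number, which has the sign of $x$. For
either parameter, $L_{s_n}$ and $L_{s'_n}$ agree on the real numbers of this
sign. Hence $h_\s(z)=h_{\s'}(z)$. So the maps $h_\s$ combine to a map
$h:\Lambda^\lambda\to\Lambda^\mu$ which preserves addresses and conjugates
the dynamics. Exchanging $\lambda$ and $\mu$ yields its inverse.

It remains to prove continuity on $\Lambda_N^\lambda$. Let $z^m\to z$ in this
set, and choose addresses $\s^m$ of $z^m$ with entries in $[-N,N)$. Any
subsequence has a further subsequence along which the addresses, the model
sequences and the orbits of $h(z^m)$ all converge in every coordinate. The
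limit address $\s$ is an address of $z$. The bounds \eqref{eq:shadow} for
$\lambda$ and $\mu$ are uniform in $m$, and they pass to the limit by (a).
By Theorem \ref{thm:model}, the limit of $h(z^m)$ is $h_\s(z)=h(z)$. The same
argument applies to $h^{-1}$.
\end{proof}

\section{Path Components of the Set of Oscillating Orbits}

Call a point \emph{oscillating} if its orbit is unbounded but does not tend
to infinity. We now prove an analog of \cite[Corollary 4.3]{FRS} for the
oscillating points of $\Lambda$. The first step is to confine each path to
one member of the exhaustion $(\Lambda_N)$.

\begin{lem}\label{lem:paths}
If $\gamma:[0,1]\to\Lambda$ is a path with $\gamma(0)\in X_\s$, then
$\gamma([0,1])\subset X_\s$.
\end{lem}

\begin{proof}
Suppose first that $\gamma$ lies in some $\Lambda_N$.

\begin{claim}
If $\gamma$ meets $\R$, then it is contained in $\R$.
\end{claim}

It suffices to show that $\gamma^{-1}(\R)$ is open. Choose $R>0$ such that
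$\lambda e^x\ge\max(4N\pi,2x)$ for $x\ge R$. Let $\gamma(t_0)\in\R$. Real
points escape, and the local inverses of $E$ along a real orbit preserve $\R$.
So we may assume that $\gamma(t_0)>R$. Choose an interval $J$ around $t_0$ on
which $\re\gamma>R$.

A point $z\in\Lambda_N$ with $\re z>R$ satisfies $|\sin\im z|\le1/4$. Since
$\gamma(J)$ is connected and meets $\R$, it lies in
$\{\re z>R,\ |\im z|<1/2\}$. In this region, $\re E(z)>R$ and
$|\im E(z)|\ge2|\im z|$. By induction, all iterates of $\gamma(J)$ lie in the
same region, so $\gamma(J)\subset\R$. This proves the Claim.

Applying the Claim to $E^{n+1}\circ\gamma$, we see that $E^n\circ\gamma$
either lies on one of the lines $\im z\in\pi\Z$ or misses them all. Thus all
points of $\gamma$ have the same addresses.

For a general path, let $A_N:=\gamma^{-1}(\Lambda_N)$. By what we have just
shown, an interval in $A_{N+1}$ which meets $A_N$ is contained in $A_N$.
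Proposition \ref{prop:sierpinski} gives $A_N=[0,1]$ for large $N$, and we are
back in the first case.
\end{proof}

Next we examine the model, in its original coordinates and with its original
lengths. Put $D:=[-2,\frac12]$ and
$Z_k:=T_k\cup(k-\frac12,k+\frac12)$ for $k\ge0$. Any composition of two maps
$M_j$ sends $D$ to $o$. For $k\ge1$,
\begin{equation}\label{eq:levels}
 M_j(Z_k)\subset Z_{k-1}\qquad\text{and}\qquad
 M_j(k\pm\tfrac12)=k-1\pm\tfrac12 .
\end{equation}

Define the \emph{height} $\eta$ of a point of $\overline{Z_k}$ as its
distance from $\{k\pm\frac12\}$. For $k\ge1$, the map $M_j$ changes a height
$\eta\le\frac12$ into $3\eta$. It changes a height $\eta\ge\frac12$ into
$\eta+1$ or into $\frac32$, depending only on $j$. A point of $T_0$ of height
$\eta$ is sent to the point $\eta-\frac52$ of the spine, and the rest of
$\overline{Z_0}$ is sent into $[-2,-\frac12]$. We deduce the following.

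\begin{itemize}
\item[$(*)$] If $k\ge1$ and $G$ is a composition of $k+1$ maps $M_j$, then
$G$ sends $[k-\frac12,k+\frac12]$ into the spine, $G(k\pm\frac12)<0$, and
$G(k)$ is an integer. The function $\max(G,0)$ is non-decreasing on
$[k-\frac12,k]$ and non-increasing on $[k,k+\frac12]$.
\end{itemize}

\begin{lem}\label{lem:arcs}
Let $y\in\Y_\s\setminus\{\oo\}$ with $y_n\not\to\infty$. Every continuum
$K\subset\Y_\s\setminus\{\oo\}$ containing $y$ is an arc or a point, and none
of its elements tends to $\infty$. At least one such continuum is an arc.
\end{lem}

\begin{proof}
Let $K_n$ be the projection of $K$ to the $n$-th coordinate. The sets
$\{y':y'_m\ne o\}$ form an increasing open cover of $K$. After a shift, we
may therefore assume that $o\notin K_0$. For $n\ge2$, the connected set $K_n$
then misses $D$, so it is either contained in $T_0$ or disjoint from $T_0$.
If it were disjoint from $T_0$ for all large $n$, then \eqref{eq:levels}
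would force $y_n\to\infty$. So there are infinitely many $n\ge2$ with
$K_{n+1}\subset T_0$; call them $n_1<n_2<\dots$. In particular, no element of
$K$ tends to $\infty$.

Let $i\ge2$ and $k_i:=n_i-n_{i-1}-1$. Starting from
$K_{n_{i-1}+1}\subset Z_0$ and using \eqref{eq:levels} repeatedly, we find
that $K_{n_i}\subset Z_{k_i}$. This set also lies in the spine and misses
$D$. Hence $k_i\ge1$, and $K_{n_i}$ is a compact interval in
$(k_i-\frac12,k_i+\frac12)$. It is mapped onto $K_{n_{i-1}}$ by a map $G_i$
as in $(*)$.

If $i\ge3$ and $k_i\in K_{n_i}$, then the integer $G_i(k_i)$ is the right
endpoint of $K_{n_{i-1}}$. By induction, $k_l$ is the right endpoint of
$K_{n_l}$ whenever $2\le l<i$. So there is at most one $i$ for which $k_i$ is
interior to $K_{n_i}$. It follows that $G_i|_{K_{n_i}}$ is monotone for all
$i$ beyond some $i_0\ge2$. Orient these intervals by signs $\epsilon_i$ so
that the maps become non-decreasing. Then
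\[ y'\mapsto\sum_{i\ge i_0}2^{-i}\epsilon_i\,(y'_{n_i}-k_i) \]
is a continuous injection of $K$ into $\R$. Thus $K$ is an arc or a point.

For the last statement, apply the above to $K=\{y\}$. Let $I_i$ be the closed
half of $[k_i-\frac12,k_i+\frac12]$ containing $y_{n_i}$, taking the left
half if $y_{n_i}=k_i$. Since $G_i(k_i)$ is an integer which is at least
$y_{n_{i-1}}$, property $(*)$ gives $G_i(I_i)\supset I_{i-1}$ for $i\ge3$.
The sets $I_2':=I_2$ and $I_i':=I_i\cap G_i^{-1}(I'_{i-1})$ are intervals,
each mapped onto its predecessor. Their inverse limit is a nondegenerate
continuum which contains $y$ but not $\oo$.
\end{proof}

\begin{thm}\label{thm:paths}
Let $U$ be the set of points of $\Lambda$ with unbounded orbit. The
path-connected component in $U$ of an oscillating point is a nondegenerate
injective curve consisting of oscillating points.
\end{thm}

\begin{proof}
Let $z\in X_\s$ be oscillating, let $\Gamma$ be its path-connected component,
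and let $y:=\Theta_\s(z)$. By Lemma \ref{lem:paths}, $\Gamma\subset X_\s$.

The closed sets $F_m:=\{y'\in\Y_\s:y'_m\notin[-2,-1)\}$ increase with $m$ and
omit $\oo$. If $y'_m\ne o$, then $y'\in F_{m+1}$. Hence every compact subset
of $\Y_\s\setminus\{\oo\}$ lies in some $F_m$. For large $m$, let $\Gamma_m$
be the component of $F_m$ containing $y$. By Lemma \ref{lem:arcs} and
\eqref{eq:dictionary}, the set $\Theta_\s^{-1}(\Gamma_m)$ is, for large $m$,
an arc of oscillating points in $X_\s$. Every path in $U$ starting at $z$
lies in one of these arcs. So $\Gamma$ is their increasing union.
\end{proof}

\section{Landing Behavior at the Fixed Point}

By \eqref{eq:dictionary}, the set $X_\zero$ contains exactly one point $p$
with bounded orbit. It is a fixed point of $E$, and it corresponds to $\oo$.
The structure of $C^\lambda$ at $p$ is very different from that in Lemma
\ref{lem:arcs}.

\begin{thm}\label{thm:star}
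The continuum $C^\lambda$ contains infinitely many arcs which have $p$ as an
endpoint and are otherwise pairwise disjoint. In particular, $C^\lambda$ is
not arc-like, and so it is not homeomorphic to any Knaster continuum.
\end{thm}

\begin{proof}
We work in $\Y_\zero$. Define $m_{-2}:=0$, $m_{-1}:=1$ and
$m_k:=k+1+m_{k-2}$ for $k\ge0$. For $k=0,1,2,\dots$, the differences
$m_{k+1}-m_k$ are $2,1,3,2,4,3,\dots$. They are positive and tend to
infinity.

\begin{claim}
For $k\ge0$, the map $M^{m_k}$ sends $[-2,k]$ to $o$, and $M^{m_k+1}$ sends
$[-2,k+\frac23]$ to $o$.
\end{claim}

The first statement also holds for $k=-1$. Both are immediate for $k=0$, as
is the first for $k=1$. For $k\ge1$, by \eqref{eq:thirds}, we have
homeomorphisms
\begin{gather*}
 M^{k+1}:[k,k+\tfrac13]\to[k-3,k-2],\qquad
 M:[k+\tfrac13,k+\tfrac23]\to[k-1,k],\\
 M^{k+2}:[k+\tfrac23,k+1]\to[k-2,k-1],
\end{gather*}
of which the last is increasing. By induction, the three thirds are sent to
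$o$ in at most $m_k$, $m_k+1$ and $m_{k+1}$ steps, respectively. This proves
the Claim.

For even $k\ge0$, define
\[ J_k:=\{y\in\Y_\zero: y_{m_k}\in[k-1,k]\text{ and }
   y_{m_l}\in[l-\tfrac13,l]\text{ for all even }l>k\}. \]
For even $l\ge2$, the map $M^{m_l-m_{l-2}}=M^{l+1}$ sends $[l-\frac13,l]$
homeomorphically onto $[l-3,l-2]$. So the coordinate $y_{m_k}$ maps $J_k$
homeomorphically onto $[k-1,k]$. Also $J_k$ is the subarc of $J_{k+2}$
corresponding to the last third of $[k+1,k+2]$, and all these arcs have a
common endpoint.

If $y\in J_{k+2}\setminus J_k$, then $y_{m_{k+2}}\in[k+1,k+\frac53)$. By the
Claim, $y_n=o$ for $n\le m_{k+2}-m_{k+1}-1$. Hence the sets
$J_{k+2}\setminus J_k$ converge to $\oo$, and $J:=\{\oo\}\cup\bigcup_kJ_k$ is
an arc ending at $\oo$.

Let $y\in J\setminus\{\oo\}$. For large even $l$, the coordinates of $y$
strictly between times $m_{l-2}$ and $m_l$ have the form $(i,t)$ with
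$i\le l-1$ and $t\ge l-\frac73$. They do not lie on the spine. So, for large
$n$, the point $y_n$ lies on the spine exactly when $n=m_l$ for an even $l$.
The gaps between these times tend to infinity, so no nontrivial shift of $y$
has the same property. The shift is a homeomorphism of $\Y_\zero$ fixing
$\oo$, and thus the images of $J$ under its powers meet only at $\oo$.

Finally, an arc-like continuum contains no simple triod, and Knaster continua
are arc-like; see \cite[Chapter XII]{N}.
\end{proof}

\end{document}
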